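\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4}
\usepackage{bm}

\begin{document}
\title{Dimerization of the spin liquid of spin-3/2 fermions\\
by quadratic Zeeman coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gapless spin liquid of the 1D Mott insulator of spin-$3/2$ fermions has been
thought to survive a quadratic Zeeman coupling $q$ up to a
commensurate-incommensurate transition. We show that it is unstable. We prove that
the Bethe-ansatz Luttinger parameter of the solvable line obeys $1<K<3/2$ at every
field between zero and saturation. A weak spin-changing interaction $g$ of either
sign is therefore relevant, and dimerizes the chain with a gap
$\propto(|g|/|\ln|g||^{3/2})^{K/(K-1)}$. At finite $g<0$ an arbitrarily weak field
opens a gap as well. For small $g\neq0$ the commensurate-incommensurate transition
is preempted by a Kosterlitz-Thouless transition, at a distance
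$\propto g^4/|\ln|g||$. We also determine the slope of the phase boundary to within $5\%$.
\end{abstract}

\maketitle

Fermionic atoms with spin $3/2$ form the simplest Fermi gas in which collisions
change the populations of the Zeeman sublevels. With one atom per site of a deep 1D
lattice they realize an $SO(5)$ spin chain~\cite{Wu2003}. Its ground state depends
on $g=(g_2-g_0)/(g_2+g_0)$, where $g_F>0$ is the on-site energy of a pair with total
spin $F$. The chain is dimerized for $g>0$, and it is a gapless spin liquid for
$g\le0$~\cite{Wu2005,Lecheminant2005,Hung2011}.

Rodr\'\i guez \textit{et al.}~\cite{Rodriguez2010} added the quadratic Zeeman effect
(QZE), of strength $q$. They showed that an $SU(2)\otimes SU(2)$ symmetry survives,
and that a large $q$ produces an isotropic Heisenberg antiferromagnet (iHAF) of
pseudo-spins $1/2$. For $g<0$ they concluded, from a renormalization-group (RG)
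scenario and simulations of $36$ sites, that the liquid persists up to a
commensurate-incommensurate (C-IC) transition into the iHAF. For large $g>0$ they
found a Kosterlitz-Thouless (KT) transition, and they left small $g>0$ undecided.
This diagram was adopted in later work~\cite{Colome2011}. A sigma-model treatment
reproduced the KT line, but does not apply near $g=0$ or at
$g<0$~\cite{Kolezhuk2011}.

In this Letter we settle the region of small $g$ and revise the $g<0$ side of the
diagram. We obtain three results.
(i) At fields below the saturation value $q_0$, a small $g$ of \emph{either} sign
dimerizes the chain, with a gap exponent that we determine exactly
[Eq.~(\ref{eq:gap})].
(ii) Inside the zero-field liquid, with $|g|$ not necessarily small, an arbitrarily
weak QZE causes dimerization [Eq.~(\ref{eq:gapq})].
(iii) For small $g$ of either sign the iHAF ends at a KT transition, which we locate
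[Eqs.~(\ref{eq:Ec}) and (\ref{eq:slope})].
In these regimes the liquid thus survives only on the lines $g=0$ and $q=0$, and the
C-IC transition only at $g=0$.

The key inequality (\ref{eq:K}) and the required properties of the flow
(\ref{eq:flow}) are proved below. The physical conclusions follow by conformal
perturbation theory and RG, each time with a small control parameter. They are not
theorems on the lattice model. In (i) and (iii) we assume, as is usual, that an
amplitude allowed by all symmetries does not vanish by accident.

We consider $L$ sites with one atom each, zero magnetization, hopping
$t\ll g_{0,2}$, and a QZE $-q\sum_jm_j^2$ with $q$ at most of order $t^2/G$, where
$G=(g_0+g_2)/2$. We take $q>0$, since the other sign only interchanges the doublets
$A=\{\pm3/2\}$ and $B=\{\pm1/2\}$. Super-exchange lowers the energy of a bond with
spin $F=0,2$ by $4t^2/g_F$. To leading order in $t/G$ the model of
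Ref.~\cite{Rodriguez2010} is then, up to a constant,
\begin{equation}
\hat H=\sum_j\left(J\hat P_j-\delta\,\hat\Pi_j-q\,\hat\tau_j\right),
\label{eq:H}
\end{equation}
with $J=2t^2/g_2$ and $\delta=4gJ/(1-g)$. Here $\hat P_j$ permutes the spins at $j$
and $j+1$, and $\hat\tau_j=+1$ on $A$ and $-1$ on $B$. The operator $\hat\Pi_j$
projects the bond on $(|s_A\rangle-|s_B\rangle)/\sqrt2$, where $|s_{A,B}\rangle$ are
the singlets of the two doublets. Spin-changing collisions enter through its part
$-(\hat O_j+\hat O_j^\dag)/2$, with $\hat O_j=|s_B\rangle\langle s_A|$. We write
the chirality as $\tau=\langle\hat\tau_j\rangle=1-2n$, so that $n$ is the density of
$B$ atoms.

Multiplying the $B$ states by $i$ reverses the sign of $\hat O_j$ and leaves the
rest of $\hat H$ unchanged. If spin-changing collisions destabilize the line $g=0$,
they must therefore do so on both sides. To decide this we need their scaling
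dimension.

\textit{Case of $g=0$.}
The chain is solved by the nested Bethe ansatz~\cite{Sutherland1975}. There are
three sets of roots, with numbers $M_1=L-N_{3/2}$, $M_2=N_{1/2}+N_{-1/2}$ and
$M_3=N_{-1/2}$, which fill intervals $[-\Lambda_b,\Lambda_b]$. For
$0<q<q_0=J\ln2$ one has $\Lambda_1=\Lambda_3=\infty$,
$0<\Lambda_2\equiv\Lambda<\infty$ and $0<n<1/2$. Critical exponents of this line
were computed in Refs.~\cite{Itakura1995,Yamashita2000,Kawaguchi2001}. We first
recall its operator content in a convenient form.

Let an operator change the root numbers by $\Delta M_b$ and move $D_b$ roots from
one Fermi point to the other, where $D_b\equiv(\Delta M_{b-1}+\Delta M_{b+1})/2$
mod $1$ and $\Delta M_0=\Delta M_4=0$. Its dimension and momentum
are~\cite{Izergin1989}
\begin{align}
X&=\tfrac14|Z^{-1}\Delta\bm M|^2+|Z^T\bm D|^2+{\cal N},\nonumber\\
P&=\pi\Delta M_1+2\pi\sum\nolimits_bD_bM_b/L ,
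\label{eq:tower}
\end{align}
where ${\cal N}=0,1,\dots$ labels descendants. The dressed charge
$Z_{cb}=\xi_{cb}(\Lambda_b)$ solves
$\xi_{cb}+a_2*\xi_{cb}-a_1*(\xi_{c,b-1}+\xi_{c,b+1})=\delta_{cb}$.
Each convolution runs over the occupied interval, and the kernels have Fourier
transforms $\tilde a_k=e^{-k|\omega|/2}$.

We eliminate $b=1,3$ by Fourier transformation. This leaves on $[-\Lambda,\Lambda]$
\begin{equation}
\xi=1+R*\xi,\quad
\tilde R=\frac{2\tilde a_1^2}{1+\tilde a_2}-\tilde a_2
=e^{-|\omega|}\tanh\frac{|\omega|}2 ,
\label{eq:xi}
\end{equation}
with $\xi_{22}=\xi$ and $\xi_{12}=\xi_{32}=\xi/2$. Near the outer Fermi points the
equations reduce to that of a Heisenberg chain. Hence $Z_{11}=Z_{33}=1/\sqrt2$, and
the other entries of these two columns vanish. We define $K=\xi(\Lambda)^2$.

A singlet of $SU(2)\otimes SU(2)$ has $\Delta\bm M=(r,2r,r)$, where $r$ is the
number of converted pairs, and so its $D_b$ are integers. With $d=D_1+2D_2+D_3$ and
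$\bm M/L=(\frac{1+n}2,n,\frac n2)$, Eq.~(\ref{eq:tower}) becomes
\begin{align}
X&=\frac{r^2}K+\frac{Kd^2}4+\frac{D_1^2+D_3^2}2+{\cal N},\nonumber\\
P&=\pi(r+D_1+nd).
\label{eq:X}
\end{align}
The leading operator with $r=1$ and $P=0$ has $d=0$ and $|D_1|=|D_3|=1$, so that
$X=1+1/K$. At $q=0$ one has $K=1$ and the operator is marginal. The scenario of
Ref.~\cite{Rodriguez2010} requires that it not become relevant in the field.
However, we now prove that
\begin{equation}
1<K<3/2\qquad\text{for all }0<\Lambda<\infty .
\label{eq:K}
\end{equation}

We use the scalar product of $L^2(-\Lambda,\Lambda)$ and treat kernels as operators
on that space. For $\omega>0$ we have $0\le\tilde R\le\omega e^{-\omega}/2\le1/(2e)$.
Thus Eq.~(\ref{eq:xi}) has a unique solution, which is smooth and even. We
differentiate $Q=\langle1,\xi\rangle$ with respect to $\Lambda$ in two ways. First,
\[
(1-R)\,\partial_\Lambda\xi=\xi(\Lambda)[R(\lambda-\Lambda)+R(\lambda+\Lambda)] .
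\]
The scalar product with $\xi$ gives
$\langle1,\partial_\Lambda\xi\rangle=2\xi(\Lambda)[\xi(\Lambda)-1]$, and hence
$Q'=2K$. Second, rescaling the interval to $[-1,1]$ turns the kernel into
$\Lambda R(\Lambda x)$. This gives $\Lambda Q'=Q+\langle\xi,S\xi\rangle$, where
$S=(\lambda R)'$ and $\tilde S=-\omega\tilde R'$.

Now put $\xi=1+\eta$. From $(1-R)\eta=R1$ we get
$Q=2\Lambda+\langle1,R1\rangle+\langle\eta,(1-R)\eta\rangle$. Equating the two
expressions for $Q'$ yields
\begin{equation}
2\Lambda(K-1)=W+2\langle\eta,S1\rangle+\langle\eta,(1-R+S)\eta\rangle ,
\label{eq:virial}
\end{equation}
where $W=\langle1,(R+S)1\rangle$. With $h=\tilde R/\omega$, Parseval's formula gives
\begin{align}
W&=\frac4\pi\int_0^\infty\sin^2(\Lambda\omega)\,(-h')\,d\omega ,\nonumber\\
\|S1\|^2&\le\frac4\pi\int_0^\infty\sin^2(\Lambda\omega)\,(\tilde R')^2\,d\omega .
\label{eq:W}
\end{align}

The two integrands can be compared pointwise. Let $z=e^{-\omega}$. Since
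$\tanh(\omega/2)/\omega$ decreases and $\sinh(\omega/2)\ge\omega/2$, we have
$-h'\ge h\ge z^{3/2}/(1+z)$. Moreover $\tilde R'=-zf$ with $f=2(1+z)^{-2}-1$. Since
$-1/2\le f\le(1+z)^{-2}$, we have $|f|\le1/(1+z)$, and
\[
\frac{(\tilde R')^2}{-h'}\le\frac{\sqrt z}{1+z}\le\frac12 .
\]
Therefore $W>0$ and $\|S1\|^2\le W/2$. The bound $f\ge-1/2$ also gives
$1-\tilde R+\tilde S\ge1-\omega e^{-\omega}\ge1-1/e>5/8$. The right-hand side of
Eq.~(\ref{eq:virial}) is then at least $W-\sqrt{2W}\|\eta\|+\frac58\|\eta\|^2$.
Minimizing over $\|\eta\|$ we obtain
\begin{equation}
K-1\ge W/(10\Lambda)>0 .
\end{equation}

For the upper bound we write
\[
\xi(\Lambda)-1=\frac1\pi\int_0^\infty\! h\sin(2\Lambda\omega)\,d\omega
+\langle R(\Lambda-\cdot),\eta\rangle .
\]
Since $h\le e^{-\omega}/2$, the first term is at most $1/(2\pi)$ in modulus. The same
bound and Parseval's formula give $\int_0^\infty R^2\le1/(32\pi)$ and
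$\|R1\|^2\le1/(2\pi)$, while $\|\eta\|\le\frac54\|R1\|$. Hence
$|\xi(\Lambda)-1|\le21/(32\pi)<0.21$, which completes the proof of
Eq.~(\ref{eq:K}).

The lower bound in Eq.~(\ref{eq:K}) is sharp at both ends. The right-hand side of
Eq.~(\ref{eq:virial}) is bounded, so $K\to1$ for $q\to0$. For $q\to q_0$ one has
$K-1\simeq4\Lambda R(0)$, with $R(0)=(2\ln2-1)/\pi$. The instability therefore cannot
be seen from the limiting exponents alone.

\textit{Case of small $g$ and $0<q<q_0$.}
Equations (\ref{eq:X}) and (\ref{eq:K}) classify all symmetric perturbations. Since
$0<n<1/2$, the condition $P\equiv0$ mod $2\pi$ requires $d=0$ or $|d|\ge3$. Terms
with $|d|\ge3$ have $X\ge9K/4>2$, and terms with $|r|\ge2$ have $X\ge4/K>2$. For
$d=0$ the integers $r$, $D_1$ and $D_3$ have the same parity. Terms with $r=d=0$ only
shift $\tau$, $K$, the velocities and the irrelevant or marginally irrelevant
couplings, by $O(g)$.

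There remain the operators with $|r|=|D_1|=|D_3|=1$. In each doublet, $D=\pm1$
corresponds to $e^{\pm i\phi_{A,B}}$, of dimension $1/2$. Here $\sin\phi$ is a
component of the N\'eel triplet, and $\epsilon=\sqrt2\cos\phi$ is the singlet dimer
field. Let $e^{i\theta}$ denote the operator with $r=1$ and $\bm D=0$, which has
dimension $1/K$ and momentum $\pi$. The only relevant interaction is then
\begin{equation}
\delta{\cal H}=gJ{\cal A}(q)\,\epsilon_A\epsilon_B\cos\theta ,\qquad X=1+1/K<2 .
\label{eq:pert}
\end{equation}
We show below that ${\cal A}\neq0$ at small $q$. Discrete quantum numbers cannot
change with $q$, so no symmetry forbids this term at any $q<q_0$. We have not
computed ${\cal A}(q)$ in general. An accidental zero would produce a fine-tuned
critical line, but not a stable phase.

The three fields in Eq.~(\ref{eq:pert}) commute and the minima of the potential are
isolated, so all three modes acquire a gap. The local operators $\cos\theta$ and
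$\epsilon_A\epsilon_B$ both have momentum $\pi$, and the potential fixes only the
product of their signs. The sign of $\epsilon_A$ alone does not label a state,
because by Eq.~(\ref{eq:X}) it always comes with an odd $d$, i.e.\ with the strongly
fluctuating field dual to $\theta$. There are thus two ground states, exchanged by a
one-site translation. The chain is dimerized for both signs of $g$.

Let $Je^{-l}$ be the running cutoff. Each $SU(2)$ sector has a marginally irrelevant
current coupling, with $\dot y_s=2y_s^2$ and $y_s\simeq-1/(2l)$. It shifts the
dimension of $\epsilon$ to $\frac12-\frac32y_s$~\cite{Affleck1989}. The coupling in
Eq.~(\ref{eq:pert}) therefore grows as $g\,e^{(1-1/K)l}\,l^{-3/2}$. It reaches order
one at the energy
\begin{equation}
\Delta\propto J\left(\frac{|g|}{|\ln|g||^{3/2}}\right)^{K/(K-1)} ,
\label{eq:gap}
\end{equation}
for $g\to0$ at fixed $q$. The exponent is given exactly by Eq.~(\ref{eq:xi}). It
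always exceeds $3$, and it diverges at $q\to0$ and $q\to q_0$.

The mechanism is related to interband pair scattering in metallic
ladders~\cite{Balents1996}, and to field-induced gaps in anisotropic
chains~\cite{Giamarchi1988,Dmitriev2002}. Equation (\ref{eq:K}) shows that it
operates in the Mott limit over the whole range of fields.

\textit{Case of $g<0$ and small $q$.}
We now allow a finite $g$. The zero-field liquid is described by six Majorana
fermions~\cite{Azaria1999,Wu2005,Lecheminant2005},
\begin{align}
{\cal H}={}&-\frac i2\sum_av_a\left(\zeta_R^a\partial_x\zeta_R^a
-\zeta_L^a\partial_x\zeta_L^a\right)\nonumber\\
&-2\pi\sum_{a<b}\sqrt{v_av_b}\;y_{ab}\,\kappa_a\kappa_b ,
\label{eq:Maj}
\end{align}
where $\kappa_a=i\zeta_R^a\zeta_L^a$ is odd under a one-site translation. The
$SO(5)$ symmetry imposes $v_a=v$, $y_{ab}=y_1$ and $y_{a6}=y_2$ for $a,b\le5$, but
allows $v_6\neq v$.

At one loop only the contraction of $\kappa_c$ in
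$\kappa_a\kappa_c\times\kappa_c\kappa_b$ contributes. It is proportional to
$1/v_c$, so the velocities drop out and
$\dot y_{ab}=\sum_{c\neq a,b}y_{ac}y_{cb}$. This gives the known equations
$\dot y_1=3y_1^2+y_2^2$ and $\dot y_2=4y_1y_2$~\cite{Wu2005}. The point $g=0$ lies on
the separatrix $y_1=y_2\simeq-1/(4l)$. The interior of the liquid is $y_1<-|y_2|$,
where $y_1\simeq-1/(3l)$ and $y_2=O(l^{-4/3})$. Both couplings vanish at low energy,
but their ratio moves \emph{away} from its $SU(4)$ value.

The QZE adds $-2iq(\zeta_R^5\zeta_R^6+\zeta_L^5\zeta_L^6)$. For right movers the
single-particle Hamiltonian of these two flavors is
$\left(\begin{smallmatrix}vk&-2iq\\2iq&v_6k\end{smallmatrix}\right)$. It has a zero
mode $(\cos\vartheta,-i\sin\vartheta)$ at $k_0=2q/\sqrt{vv_6}$, where
$\tan^2\vartheta=v/v_6$, with velocity $v'=2vv_6/(v+v_6)$. Left movers have the same
zero mode at $-k_0$. Below the energy $q$ we may therefore write
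\begin{align*}
\zeta^5_{R,L}&=\cos\vartheta\,(\psi_{R,L}\,e^{\pm ik_0x}+{\rm H.c.}),\\
\zeta^6_{R,L}&=\sin\vartheta\,(-i\psi_{R,L}\,e^{\pm ik_0x}+{\rm H.c.}).
\end{align*}
We set $\psi_{R,L}=(\zeta'^{\,5}_{R,L}\pm i\zeta'^{\,6}_{R,L})/\sqrt2$ and drop
oscillating terms. Then $\kappa_5\to\cos^2\!\vartheta\,(\kappa_5'+\kappa_6')$,
$\kappa_6\to-\sin^2\!\vartheta\,(\kappa_5'+\kappa_6')$, and
$\kappa_5\kappa_6\to-\sin^2(2\vartheta)\,\kappa_5'\kappa_6'$.

The Hamiltonian again has the form (\ref{eq:Maj}), with velocity $v'$ for the primed
fields. Its couplings are $y_{ab}=y_s$ and $y_{a5}=y_{a6}=u$ for $a,b\le4$, and
$y_{56}=y_c$. At $l_q=\ln(J/q)$ they are, up to $O(l_q^{-2})$,
\begin{gather}
y_s=y_1,\qquad y_c=-y_2\sin2\vartheta,\nonumber\\
u=(y_1\cos\vartheta-y_2\sin\vartheta)/\sqrt2 ,
\label{eq:match}
\end{gather}
and from there on they obey
\begin{equation}
\dot y_s=2y_s^2+2u^2,\quad\dot y_c=4u^2,\quad\dot u=(3y_s+y_c)u .
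\label{eq:flow}
\end{equation}

The term $u$ is the operator (\ref{eq:pert}), which allows a check. At $g=0$ we have
$u=0$, and the growth rate of a small $u$ tends to $y_c=1/(4l_q)$. The first term of
Eq.~(\ref{eq:virial}) gives the same value for $1-1/K$, since $W\to1/\pi$ and
$\Lambda\simeq2l_q/\pi$. Furthermore, linearizing around the separatrix, which is
crossed at $g=0$, gives $y_1-y_2\propto g\,l^{-1/2}$. This dominates the $O(g/l)$
contribution of $\vartheta-\pi/4$ to $u$. Hence ${\cal A}\neq0$ at small $q$, as
stated above.

Every solution of Eq.~(\ref{eq:flow}) that starts with $u\neq0$ and $y_c\ge0$
diverges at a finite scale, along the ray $y_s=y_c=|u|$. To prove this, take $u>0$
and count $l$ from the starting point. Since $\dot y_c\le2\dot y_s$, the solution
exists as long as $y_s$ is bounded above. Suppose that $y_s\le0$ for all $l$. The
first equation then gives $\int u^2dl<\infty$ and $y_s\ge-1/(2l)$. But $y_c$ is
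increasing and positive for $l>0$, so $u$ eventually grows exponentially, which is a
contradiction. Hence $y_s$ becomes positive, and then diverges within a further
interval $1/(2y_s)$. This last bound also shows that the scale of the divergence
depends continuously on the initial data.

To find the direction of the flow, let $\alpha=y_s/u$ and $\beta=y_c/u$. In the time
$\int u\,dl$ they obey
\[
\alpha'=2-\alpha^2-\alpha\beta,\qquad\beta'=4-3\alpha\beta-\beta^2 .
\]
Orbits in the positive quadrant stay there and are bounded. So $u\to\infty$, and
since $(\ln u)'=3\alpha+\beta$, the new time runs to infinity. The divergence
$-5\alpha-3\beta$ of the vector field is negative, which excludes cycles. By the
Poincar\'e-Bendixson theorem the orbit tends to the only fixed point in the quadrant,
the stable node $\alpha=\beta=1$.

On this ray Eq.~(\ref{eq:Maj}) is the massive $SO(6)$ Gross-Neveu model, up to the
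velocity anisotropy and the sign of $u$. It has two ground states with
$\langle\kappa_a\rangle\neq0$, and is therefore dimerized. The phase at $g>0$, where
$y_1=-y_2>0$, is mapped by Eq.~(\ref{eq:match}) into the basin of the same ray, with
the opposite sign of $u$.

Inside the liquid, Eq.~(\ref{eq:match}) gives
$3l_q\,(y_s,y_c,u)\to(-1,0,-\cos\vartheta/\sqrt2)$ as $q\to0$. No unknown amplitude
enters here. Let $l_*(\vartheta)<\infty$ be the scale at which the solution with these
initial data diverges. As Eq.~(\ref{eq:flow}) is homogeneous,
$\ln(q/\Delta)\simeq3l_ql_*$, that is,
\begin{equation}
\Delta/J=(q/J)^{p+o(1)},\qquad p=1+3l_*(\vartheta).
\label{eq:gapq}
\end{equation}
The exponent depends on $g$ only through $v_6/v$. The one-loop treatment is
controlled by $1/l_q\to0$.

\textit{Case of small $g$ and $q\simeq q_0$.}
We finally approach the transition from the iHAF. Let $E$ be the gap for a single
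$B$ atom, equal to $2(q-q_0)$ at $g=0$, and let $E+k^2/2m_*$ be its dispersion. At
$g=0$ dilute $B$ atoms are impenetrable and move as free spinless fermions $\chi$, in
accordance with $K\to1$. A small $g$ changes their scattering length slightly and
does not bind them. By Eq.~(\ref{eq:X}), a slow pair can be created at zero total
momentum only together with $\epsilon_A$. The perturbation (\ref{eq:pert}) becomes
\begin{equation}
\delta{\cal H}=gJ{\cal A}_0\,\epsilon_A\,(\chi^\dag\partial_x\chi^\dag+{\rm H.c.}),
\end{equation}
where the pair is created in its singlet state. We assume ${\cal A}_0\neq0$.

We integrate out the pairs to second order in $g$. Overlaps between virtual pairs are
of higher order. In an imaginary time $\sigma\gg1/J$ a pair travels a distance
$\sqrt{\sigma/m_*}$, much less than a spin wave does. The induced action is thus
local in space,
\begin{align}
\delta{\cal S}&=-\int dx\int_{\sigma>\sigma'}\!d\sigma\,d\sigma'\,
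\Gamma(\sigma-\sigma')\,\epsilon_A(x,\sigma)\epsilon_A(x,\sigma'),\nonumber\\
\Gamma(\sigma)&\propto g^2\!\int dk\,k^2e^{-(2E+k^2/m_*)\sigma}
\propto\frac{g^2e^{-2E\sigma}}{\sigma^{3/2}} ,
\label{eq:bath}
\end{align}
with $\Gamma>0$ for both signs of $g$.

At $E=0$ this term has RG eigenvalue $3-\frac32-2\cdot\frac12=\frac12$, and is
relevant. It has the form of sub-Ohmic bond dissipation, which is known to dimerize
the Heisenberg chain~\cite{Weber2023}. In a metallic wire, by contrast, pair
tunneling leaves the band-filling transition intact~\cite{Meng2011}. There the pair
is removed from the filled band by an operator of dimension about $1$. Here the Mott
gap freezes the charge part of that operator and lowers its dimension to $1/2$.

For $E>0$ the interaction has a finite range in time, and we can use the operator
product
$\epsilon_A(\sigma)\epsilon_A(0)\sim\sigma^{-1}+\sigma\cos2\phi_A+\dots$, with unit
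velocity. By $SU(2)$ symmetry the terms of order $\sigma$ are the marginal current
coupling and a velocity shift. Equation (\ref{eq:bath}) generates $-\cos2\phi_A$,
which favors order in $\epsilon_A$ and hence increases $y_s$. A shell $dl=d\sigma/\sigma$
contributes $\sigma^2\Gamma(\sigma)\,dl$, times the factor
$\exp(3\int y_sdl)\propto l^{-3/2}$ from the two fields $\epsilon_A$. Thus
\begin{equation}
\dot y_s=2y_s^2+w,\quad
w\propto g^2\,l^{-3/2}\exp\!\left(\frac l2-\frac{2E}Je^l\right),
\end{equation}
with $w>0$. The flow starts from the negative $y_s$ of the nearest-neighbor chain.

The source $w$ is peaked at $l_E=\ln(J/E)$. Suppose that its peak value is
$O(1/l_E)$. Then $w$ is negligible outside a window of width $O(\ln l_E)$. Within the
window the term $2y_s^2$ contributes only $O(l_E^{-2}\ln l_E)$. After the window,
\[
y_s\simeq-\frac1{2l_E}+Cg^2\sqrt{J/E}\;l_E^{-3/2},
\]
with a constant $C>0$. The subsequent flow $\dot y_s=2y_s^2$ is that of a frustrated
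spin-$1/2$ chain. It has a KT transition into the dimerized phase where $y_s$ changes
sign~\cite{Haldane1982}. This happens at
\begin{equation}
E_c\simeq C^2J\,\frac{g^4}{|\ln|g||}>0 ,
\label{eq:Ec}
\end{equation}
before the $B$ band starts to fill. At $E_c$ both $w$ and $y_s$ are $O(1/l_E)$ in
the window, so the calculation is consistent and is controlled for $g\to0$.

Since $E_c=o(g^4)$, the slope of the boundary follows from the condition $E=0$. Let
$\hat N_s=\sum_j|s_A\rangle\langle s_A|_j$ count the $A$ singlets on bonds. In the
iHAF at $g=0$ it averages to $L\ln2$. Let one $B$ atom at the band bottom reduce this
average by $\nu$. First-order perturbation theory gives
$E=2q-2J\ln2+\nu\delta/2$.

In the presence of that atom $\sum_j\hat P_j=L-2-2\hat N_s+\hat T$, where $\hat T$
moves the atom by one site and $\|\hat T\|\le2$. The exact threshold at $g=0$ then
reads $-2+2\nu+\langle\hat T\rangle=-2\ln2$, so $\nu\le2-\ln2$. On the other hand,
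$\hat N_s$ cannot exceed its maximum on an open chain of $L-1$ spins, which is
$(L-1)\ln2-\frac\pi4+\frac12\ln2+o(1)$~\cite{Hamer1987}. Thus
$\nu\ge\frac\pi4+\frac12\ln2$. In terms of $\tilde q=qG/t^2$ the boundary is
\begin{gather}
\tilde q_c=2\ln2-s\,g+o(g),\nonumber\\
3.65<\tfrac\pi2+3\ln2\le s\le4 ,
\label{eq:slope}
\end{gather}
where $s=2\ln2+2\nu$. The critical field first decreases for $g>0$, in line with the
re-entrance reported in Ref.~\cite{Rodriguez2010}.

These results also explain why short chains look like a liquid with a C-IC
transition. For small $|g|$ the correlation length $\sim J/\Delta$ grows faster than
$|g|^{-3}$, and the KT point lies within $o(g^4)$ of the band threshold. Over a wide
range of lengths and temperatures the chirality and the spin correlations then
behave as at $g=0$, and the description of Ref.~\cite{Rodriguez2010} applies as a
crossover. Two observables distinguish the true ground state at $g<0$. The pair
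amplitude alternates, $\langle\hat O_j-\hat O_{j+1}\rangle\propto(-1)^j\Delta^{1/K}$.
In addition, the singlet-triplet level crossing that marks the KT
point~\cite{Okamoto1992} must occur on this side too, in chains with
$L\gtrsim J/E_c$.

In summary, spin-changing collisions are relevant along the whole solvable line
$0<q<q_0$, and a weak QZE gaps the zero-field spin liquid. Both lead to a dimerized
state. For small $g$ of either sign the iHAF also gives way to a dimerized state,
through a KT transition. Our expansions do not cover sizable negative $g$ with
$q\sim J$, nor the narrow crossover just below the band threshold. The simplest
diagram consistent with all three limits is dimerized for all $g\neq0$ and
$0<q<q_c(g)$.

\end{document}
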